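# The Fastest Possible Conversion of Noisy Analog Signals into Excitation Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

A diffusively coupled chain of identical excitable units, perturbed at one end, can report a periodic signal by sending waves to the other end. We construct two-variable kinetics for which this report comes, to leading order, as early as any device with the same false-alarm rate can give it. This holds at every noise intensity. The frequency window has explicit edges that do not depend on the noise, short perturbations do not propagate, and the resting state can be a copy of any chaotic attractor of such a chain. A tuned set of chains separates spectral components with the finest resolution possible at this speed. All results are analytical.

PACS numbers: 05.45.Tp; 05.45.Xt; 05.40.Ca

Local periodic forcing can replace excitable spatio-temporal chaos by a train of waves [1,2]. Baier and Müller used this transition for signal analysis [3]. Their simulated chain of 30 calcium oscillators had a sharp frequency window, tolerated noise, ignored single kicks and responded after 11–12 cycles. Later work treated FitzHugh–Nagumo chains and EEG data [4,5], mapped the regimes of propagation [6], and considered mechanical lattices [7]. These studies are numerical. To our knowledge, none bounds the rate of false responses or compares the response time with the best possible one.

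The best possible time is known from statistics. Page's cumulative-sum test [8] attains Lorden's lower bound [9], and related algorithms do so for periodic data [10]. Yu pointed out that optimal change detection resembles integrate-and-fire dynamics [11]. An excitable chain, however, has much less freedom than an algorithm. The signal is merely added to one variable of one unit, there is no reference clock, and the units interact only by linear diffusion.

We address four questions: i) how early can any device respond; ii) can a chain attain this limit; iii) where are the edges of its window in noise; and iv) how does it treat nonstationary and composite signals? The main result is that the chain of [3], with suitably chosen kinetics, detects a tone of amplitude $a$ and unknown phase in white noise of intensity $\sigma^2$ after the time $(1+o(1))T_0$, where

$$T_0=\frac{4\sigma^2}{a^2}\ln\gamma$$

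and $1/\gamma$ bounds the false-alarm rate. No device is faster to leading order.

The model is

$$\dot X_j=f(X_j,Y_j)+D(X_{j+1}+X_{j-1}-2X_j)+\delta_{j1}\,\varepsilon\,p(t),\qquad \dot Y_j=g(X_j,Y_j),\tag{1}$$

for $j=1,\dots,N$, with $X_0=X_1$ and $X_{N+1}=X_N$. The perturbation $p=s+v+\sigma\dot W$ consists of a signal $s$, a deterministic interference $v$ and white noise. Here $\varepsilon$ is the input coupling, and the frequency of interest is scaled to 1. An *output* occurs when $X_N$ reaches a threshold $X_*$. A causal device has *reliability* $\gamma$ against $v$ if, for $s=0$ and all $t$, the probability of an output by time $t$ is at most $(1+t)/\gamma$. Its internal dynamics may be chaotic or random, with a seed independent of $W$.

**Theorem 1.** *Let $\gamma\to\infty$, and let $s=a\cos(t+\phi)$ start at a time $t_0$ with $\ln(1+t_0)=o(\ln\gamma)$. Consider any device of reliability $\gamma$ against $v=0$.*

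*(a) For every $\eta>0$, the probability of an output by $t_0+(1-\eta)T_0$ tends to 0.*

*(b) Let the device also have reliability $\gamma$ against all tones of amplitude at most $a$ that start at $t_0$ and are detuned by at least $\Delta$. If for every $\eta>0$ it responds by $t_0+(1+\eta)T_0$ with probability tending to 1, then $\Delta T_0\to\infty$.*

Part (a) is the classical bound [9] in the form needed here.

*Proof.* Compare the inputs $v+\sigma\dot W$ and $s+\sigma\dot W$ up to time $t_0+T$, and put $d^2=\sigma^{-2}\int(s-v)^2dt$. By the Cameron–Martin formula and the Neyman–Pearson lemma, an event of probability at most $q$ under the first has probability at most $\Phi(d-\Phi^{-1}(1-q))$ under the second. Here $\Phi$ is the normal distribution function. For $T=O(T_0)$ and $q=(1+t_0+T)/\gamma$ we have $\Phi^{-1}(1-q)\sim\sqrt{2\ln\gamma}$. For $v=0$ we have $d^2\sim2(T/T_0)\ln\gamma$, which gives (a).

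For a tone of detuning $\Delta'\to0$, the best amplitude is $a|\mathrm{sinc}(\Delta'T/2)|$. With the best phase,

$$d^2=2\ln\gamma\;\frac{T}{T_0}\left[1-\mathrm{sinc}^2(\Delta'T/2)+o(1)\right].$$

If $\Delta T_0$ is bounded along a subsequence, take $T=(1+\eta)T_0$ and $\Delta'=(2m+1)\pi/T\ge\Delta$ with a fixed integer $m$. For small $\eta$ the response probability then tends to 0, which gives (b). ∎

We now specify the kinetics. Fix $N\ge2$, $\sigma>0$ and a friction constant $\kappa>0$. Let $\varepsilon\to0$, and let $\alpha\to0$ in any way such that $\alpha\ge1/\ln(1/\varepsilon)$. Put

$$\beta=\alpha^2,\qquad \Lambda=\varepsilon^{-10},\qquad D=\Lambda^{-2},\qquad X_*=\beta/(2D).$$

We use an auxiliary coordinate $z=x+iy=re^{i\theta}$ and write $R=\sqrt{r^2+\varepsilon}$. Let $H$ be a smooth monotone step from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. There are three ingredients.

- The *cap* is $c(z)=\varepsilon^{-1}\chi(\theta)H((r-1)/\varepsilon^2)$. The smooth bump $0\le\chi\le1$ vanishes outside $[-3\alpha,-\alpha]$ and equals 1 on the central sector $[-5\alpha/2,-3\alpha/2]$.
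- The *pulse* is $P(z)=\beta B((y-3\alpha)/\beta)\,H((r-1)/\varepsilon^2-2)$ for $x>0$, and zero otherwise. The smooth bump $0\le B\le1$ vanishes outside $[-1,1]$ and equals 1 on $[-\frac12,\frac12]$. We call $|y-3\alpha|\le\beta$, $x>0$ the *strip*.
- The *sensitivity* $Z_0(z)\in[1/\Lambda,1]$ is smooth, with gradient $O(1/\alpha)$. It equals $1/\Lambda$ in the *blind zone* $\{r\ge1-\alpha,\ 2\alpha\le\theta\le10\alpha\}$. It equals 1 outside $\{r\ge1-2\alpha,\ \alpha\le\theta\le11\alpha\}$.

The physical variables are

$$X=\int_0^x\frac{dx'}{Z_0(x',y)}+\frac{P}{D},\qquad Y=y.\tag{2}$$

Since $\partial_xP\ge0$, this is a diffeomorphism of the plane, and $Z=1/\partial_xX$ lies in $(0,Z_0]$. We define $(f,g)$ as the image under (2) of the vector field

$$\dot z=iz-(\varepsilon\alpha/R+c)z-\varepsilon\kappa Zx/R.\tag{3}$$

A unit is *at rest* if $r\le\sqrt\varepsilon$. It is excitable: a kick of $X$ from rest by $0.9$ gives a small damped oscillation, whereas a kick by $1.1$ gives a spike of height at least $\beta/D$. Its friction saturates at large amplitude. This is a rotating, continuous-time form of Crosier's shrinkage rule [12]. The amplitude then acts as a log-likelihood ratio with the phase estimated from the past, an idea known from [13].

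Call $v$ a *background* if it is bounded uniformly in $\varepsilon$ and $\varepsilon|\int_Iv\,e^{-it}dt|\le\alpha^7$ for every interval $I$. The signals are modulated tones, $s=\mathrm{Re}[b(\tau)e^{it}]$ for $\tau=\varepsilon(t-t_0)>0$, with $b$ bounded and piecewise continuous. To such a signal we assign the solution of

$$\frac{dw}{d\tau}=\tfrac12(b-\kappa\hat w)-kw,\qquad |w|\le1,\qquad w(0)=0.\tag{4}$$

Here $\hat w=w/|w|$, or any point of the unit disc if $w=0$. The multiplier $k\ge0$ vanishes when $|w|<1$. Equation (4) is a forced gradient flow of a convex function, so it has a unique absolutely continuous solution [14].

**Theorem 2.** *For small $\varepsilon$ the chain, started at rest, has the following properties.*

*(a) Against every background its reliability is $\gamma=\exp[(1-6\alpha)\,2\kappa/(\varepsilon\sigma^2)]$.*

*(b) Let $t_0\le\sqrt\gamma$, with any background present. With probability tending to 1, there is no output before $t_0$, and none in a given compact set of times $\tau$ on which $|w|<1$. Let $\tau_1$ be the first time at which $|w|=1$. Suppose that $b$ is continuous near $[\tau_1,\tau_2]$, and that $|w|=1$ and $\mathrm{Re}(b\bar w)>\kappa$ on this interval. Then, with probability tending to 1, each given open subinterval of it contains an output.*

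*(c) After any perturbation that keeps $r_1\le1/\varepsilon$, kicks included, the output ceases within 11 time units and the chain returns to rest. If the perturbation lasts less than $(N-1)/(3\alpha^2)$, there is no output at all.*

*(d) Take any compact attractor of any smooth chain of the form (1) with $N$ units, $D>0$ and $p=0$. The kinetics can be modified so that (a)–(c) still hold and the resting state contains an attractor equal to the given one, up to scales of amplitude and time.*

*Proof.* Constants $C$ and $O(\cdot)$ do not depend on $\varepsilon$. By (2), $DX=P+O(|x|/\Lambda)$. As long as all $r_j\le2/\varepsilon$, eq. (1) therefore reads

$$\dot z_j=iz_j-\Big(\frac{\varepsilon\alpha}{R_j}+c_j\Big)z_j+Z_j\Big(P_{j+1}+P_{j-1}-2P_j-\frac{\varepsilon\kappa x_j}{R_j}+\delta_{j1}\varepsilon p\Big)+e_j\tag{5}$$

in the Itô sense, with $P_0=P_1$, $P_{N+1}=P_N$ and $e_j=O(\varepsilon^9)$.

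For $j=1$ the error also contains $\frac12\varepsilon^2\sigma^2Z\partial_xZ$. This term vanishes for $r_1<1-2\alpha$ and is $O(\varepsilon^2/\alpha)$ everywhere. Indeed, $Z=Z_0$ off the support of $\partial_xP$. That support lies in the blind zone, where $|Z\partial_xZ|\le|\partial_x^2P|/(D\Lambda^3)=O(\varepsilon^6)$.

We say that unit $j$ *emits* when $P_j>0$. A passage through the strip with $r_j\ge1+3\varepsilon^2$ is a *full pulse*. For $r_j\le2$, a unit that does not emit has $X_j\le2\Lambda<X_*$, while a full pulse exceeds $X_*$. An unforced unit whose neighbors do not emit has $\dot r\le-\varepsilon\alpha/2$ for $r\ge\sqrt\varepsilon$. It therefore returns to rest and stays there.

*Step 1: waves travel in one direction.* Let $j\ge2$. By (5), $\dot r_j\le3\beta-c_jr_j$, and $\dot\theta_j=1+O(\beta)$ when $r_j\ge\frac12$. Thus the unit leaves the central sector of the cap with $r_j\le1+\varepsilon^2$, and $r_j\le1+25\beta$ always. It follows that it emits only when $|\theta_j-3\alpha|\le2\beta$. We claim:

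$$\text{if unit } j\ge2 \text{ emits at time } t,\text{ then unit } j-1 \text{ emitted during } [t-5\alpha,t].\tag{6}$$

Emission requires $r_j>1+2\varepsilon^2$. The unit left the central sector less than $5\alpha$ earlier, and in the blind zone $r_j$ can grow only by $O(\varepsilon^9)$. So a neighbor emitted at some time $t'\in[t-5\alpha,t]$ with $-3\alpha/2\le\theta_j(t')<2\alpha$.

For $j=N$ this proves (6). Assume (6) for $j+1$. Whenever unit $j+1$ emits, unit $j$ has emitted within the last $5\alpha$ and is therefore in the blind zone. So the neighbor at time $t'$ was $j-1$, and (6) follows by downward induction. We have also shown that $P_j$ and $P_{j+1}$ contribute only $O(\varepsilon^9)$ to the equation of unit $j\ge2$.

*Step 2: proof of (c).* Suppose unit 1 emits more than 10 time units after the perturbation has ended. By the estimates of Step 1, it has crossed the central sector since the end, leaving it with $r_1\le1+\varepsilon^2$. Its first emission after the last such crossing needs an earlier push from unit 2. By (6), that push needs an emission of unit 1 either after the crossing or at most $5\alpha$ before its end. The former contradicts "first", and the latter is impossible because $y_1<0$ then.

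Hence unit 1 stops within 10 time units. By (6) the others stop within a further $5N\alpha$, and all return to rest.

Until unit $j$ first emits, unit $j+1$ is silent, so $\dot r_j\le2\beta-\varepsilon\alpha/2$ outside rest. More precisely, $\dot r_j\le\beta+O(\varepsilon^9)$. The first emissions of consecutive units are thus at least $1/(2\beta)$ apart. No output can occur earlier than $(N-1)/(2\beta)$ after the onset, which completes (c).

*Step 3: proof of (a).* Stop the process when $r_1$ first reaches $1-2\alpha$. Until then $Z_1=1$ and the other units are at rest. Put

$$u=\varepsilon\int_0^te^{i(t-t')}v\,dt',\qquad q=z_1-u,\qquad Q=R(q),\qquad m=\mathrm{Re}\,q/Q,$$

so that $|u|\le\alpha^7$. For $|q|\ge\alpha$, the vectors $z_1/R_1$ and $q/Q$ differ by $O(\alpha^6)$. Itô's formula then gives

$$dQ\le-\varepsilon(\kappa m^2+\alpha/2)\,dt+\varepsilon\sigma m\,dW.$$

Let $\lambda=2\kappa/(\varepsilon\sigma^2)$ and $V=e^{\lambda Q}$. The terms in $m^2$ cancel in the drift of $V$. For $|q|\le\alpha$ this drift is at most $Ce^{2\lambda\alpha}$. Altogether,

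$$\text{drift of }V\le-(\kappa\alpha/\sigma^2)V+Ce^{2\lambda\alpha}.\tag{7}$$

At the stopping time $Q\ge1-3\alpha$. The probability of stopping by time $t$ is therefore at most $C(1+t)e^{-\lambda(1-5\alpha)}\le(1+t)/\gamma$. This proves (a).

By (7) we also have $E[V(t_0);\text{not stopped}]\le C\alpha^{-1}e^{2\lambda\alpha}$. Hence, with probability tending to 1, there is no output before $t_0$, $r_1(t_0)\le4\alpha$, and the other units are at rest at $t_0$.

*Step 4: convergence to (4).* Fix a bounded range of $\tau$. Consider the martingales $\int Z_1e^{-it}dW$ and $\int Z_1\cos\theta_1\,dW$. With probability tending to 1, their increments over every interval $[t,t']$ in this range are at most $\varepsilon^{-1/10}(1+t'-t)^{1/2}$. This follows from the exponential martingale inequality and a union bound over integer endpoints. We work on this event.

Over a bounded time the input then displaces unit 1 by $O(\varepsilon^{9/10})\ll\beta$. The estimates of Step 1 thus apply to unit 1 as well, and it is blind whenever it or unit 2 emits. Consequently $r_1\le1+C\varepsilon^{9/10}$, and the cap removes at most $C\varepsilon^{9/10}$ of amplitude per cycle.

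Put $\zeta=z_1e^{-it}$ and $dK=c_1dt$. Then (5) becomes

$$\zeta(\tau)=\tfrac12\int_0^\tau(b-\kappa\zeta/R)\,d\tau'-\int_0^\tau\zeta\,dK+\mathcal E(\tau),\qquad\sup|\mathcal E|\to0.$$

The contributions to $\mathcal E$ are as follows.

- The initial value and the term $\varepsilon\alpha z/R$ give $O(\alpha)$.
- Replacing $Z_1$ by 1 in the drift gives $O(\alpha)$, because $Z_1\ne1$ during a fraction $O(\alpha)$ of the time.
- The background gives $O(\alpha^7)$, and the noise and $e_1$ give $O(\varepsilon^{2/5})$.
- The terms $\bar be^{-2it}$ and $(\bar\zeta/R)e^{-2it}$ average out, since $b$ is piecewise continuous and $\zeta/R$ changes by $O(\varepsilon^{2/5})$ per cycle.

The function $K$ grows only when $|\zeta|\ge1$. Hence $d|\zeta-\mathcal E|^2\le C\,d\tau-dK$, and $K$ is bounded. Also $k\le\sup|b|/2$. Writing $\langle\cdot,\cdot\rangle$ for the scalar product of the plane, we have

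$$\langle\zeta-w,\zeta/R-\hat w\rangle\ge-\sqrt\varepsilon,\qquad\langle\zeta-w,\zeta\rangle\,dK\ge0,\qquad k\langle\zeta-w,w\rangle\le C\varepsilon^{9/10}.$$

The first inequality follows from the convexity of $R$ and $|z|$, which differ by at most $\sqrt\varepsilon$. Together they give $d|\zeta-\mathcal E-w|^2\le o(1)(d\tau+dK)$. Thus $\zeta\to w$ uniformly. By (6) an output requires $|\zeta|>1$ shortly before, which proves the first part of (b).

*Step 5: the first unit fires often.* On a slightly enlarged interval $[\tau_1-\eta,\tau_2]$ we have $|w|\ge\frac34$ and $\mathrm{Re}(b\,\overline{\hat w})-\kappa\ge4c_0$ for some $c_0>0$. The amplitude obeys

$$dr_1=\varepsilon Z_1\cos\theta_1\,[(s+v-\kappa x_1/R_1)\,dt+\sigma dW]-c_1r_1\,dt+O(\varepsilon\alpha)\,dt.\tag{8}$$

Let $\ell=\beta^3/\varepsilon$. Over a time $t'-t\le\ell$, $\arg\zeta$ changes by $O(\beta^3)$. The background and the noise then contribute $o(\beta^3)$ to the integral of (8). Averaging the remaining terms gives

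$$r_1(t')-r_1(t)+\int_t^{t'}c_1r_1\,dt''\ge c_0\varepsilon(t'-t)-o(\beta^3).\tag{9}$$

By (9) and Step 4, the first time $t_1$ with $r_1=1$ satisfies $\varepsilon(t_1-t_0)\to\tau_1$. Applying (9) from the last time with $r_1=1$ shows that $r_1\ge1-o(\beta^3)$ after $t_1$.

Divide the time after $t_1$ into *windows* of length $\ell$. In each window the cap removes at least $c_0\beta^3/2$. It therefore acts in at least $\varepsilon^{-4/5}$ cycles.

In each such cycle, start a trial of duration $7\alpha$ at the first moment with $r_1>1$ and $\theta_1\in[-3\alpha,-\alpha]$. During the trial write $dW=d\tilde W+5\alpha^{-1/2}dt$. Call the trial successful if $|\int Z_1\cos\theta_1\,d\tilde W|\le4\sqrt\alpha$ throughout.

Under the measure for which $\tilde W$ is Brownian, Doob's inequality gives success a probability above $\frac12$. The density of that measure has second moment $e^{175}$. By the Cauchy–Schwarz inequality, the true conditional probability of success is at least a constant $p_0>0$.

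In a successful trial, integrate (8) from the last moment with $\theta_1\le-\alpha$ and $r_1\ge1$. The cap is inactive afterwards, and the unit spends a time $(2-o(1))\alpha$ in $|\theta_1|\le\alpha$, where $Z_1=1$. Throughout the strip, therefore,

$$r_1\ge1+\varepsilon\sigma\sqrt\alpha\,(10-8-o(1))-O(\varepsilon\alpha)>1+3\varepsilon^2,$$

and a full pulse is emitted. Azuma's inequality and a union bound over the $O(1/\varepsilon)$ trials show that, with probability tending to 1, every window contains more than $N(n+2)$ full pulses, where $n=\lceil\beta^{-3}\rceil$.

*Step 6: the pulses are relayed.* In a given window let $\varphi$ be the initial value of $\arg\zeta$. Put

$$\vartheta_j=-t-\varphi+3\alpha(j-1),\qquad\zeta_j=z_je^{i\vartheta_j},$$

and let $\Gamma(h)$ be the convex cone $|\arg|\le h\beta$. Throughout the window $\zeta_1\in\Gamma(1)$. Assume that initially each $\zeta_j$, $j\ge2$, is within $\sqrt\varepsilon$ of $\Gamma(4j+1)$. This holds in the first window, because these units are at rest at $t_1$.

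By Step 1,

$$\dot\zeta_j=Z_jP_{j-1}e^{i\vartheta_j}-c_j\zeta_j+O(\varepsilon).$$

When unit $j-1$ emits, $|\vartheta_j-\arg\zeta_{j-1}|\le2\beta$ modulo $2\pi$. So if $\zeta_{j-1}\in\Gamma(h)$ at its emissions during $[t,t']$, variation of constants gives

$$\zeta_j(t')\in\mu\,\zeta_j(t)+\Gamma(h+2)+O(\beta^3),\qquad\mu=\exp\Big(-\int_t^{t'}c_j\Big).\tag{10}$$

By induction on $j$, each $\zeta_j$ stays within $O(\beta^3)$ of $\Gamma(4j+1)$ throughout the window. An arriving pulse thus finds either $r_j<\frac12$ or $\theta_j=O(\beta)$. In both cases $Z_j=1$ and $c_j=0$. A full pulse has $P=\beta$ for a time at least $0.9\beta$. It therefore adds at least $\beta^2/2$ to $\mathrm{Re}\,\zeta_j$, and also to $r_j$ if $r_j\ge\frac12$.

Suppose that from some time on $\zeta_{j-1}\in\Gamma(4j-4)$, and that unit $j-1$ then delivers $n$ full pulses. Since $|\zeta_j|\le2$, the balance for $\mathrm{Re}\,\zeta_j$ gives $2\int c_j\ge n\beta^2/2-5$. Hence $\mu\le\beta^2$.

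In particular the cap has acted, so $r_j\ge1-O(\beta^3)$ for the rest of the window. By (10), $\zeta_j\in\Gamma(4j)$ from then on. Every further full pulse lifts $r_j$ above $1+\beta^2/3$ after the cap has been passed, and is relayed as a full pulse.

Each unit thus uses up at most $n+2$ pulses, and unit $N$ gives an output within the window. At its end $\zeta_j\in\Gamma(4j)$. Since $\varphi$ changes by less than $\beta$, our assumption holds for the next window. The windows have length $\beta^3\to0$ in $\tau$, which completes (b).

*Step 7: proof of (d).* Let $f^\circ,g^\circ,D^\circ$ define the given chain. Cut off $f^\circ$ and $g^\circ$ away from the attractor so that they are bounded. In the disc $r\le\varepsilon^{10}/2$, where $X=x$, replace (3) by

$$(D/D^\circ)\,\rho\,(f^\circ,g^\circ)(x/\rho,\,y/\rho),$$

and interpolate smoothly up to $r=\varepsilon^{10}$. For small $\rho$, a neighborhood of the scaled attractor lies in these discs. There the chain coincides with the given one, slowed by the factor $D/D^\circ$. The vector field has changed by $O(\varepsilon^{10})$, which is absorbed in $e_j$. ∎

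The estimates are uniform for $\kappa$ and $\sigma$ in compact subsets of $(0,\infty)$. They are unchanged if $b$ depends on $\varepsilon$ and converges uniformly on bounded intervals.

We can now find the dependence on amplitude and frequency. A tone of frequency $1+\varepsilon\nu$ has $b=ae^{i(\nu\tau+\phi)}$. For $a\le\kappa$, eq. (4) gives $w=0$. For $a>\kappa$, put $U=we^{-i(\nu\tau+\phi)}=|U|e^{i\psi}$. Then

$$\frac{d|U|}{d\tau}=\frac{a\cos\psi-\kappa}{2}-k|U|,\qquad\frac{d\psi}{d\tau}=-\nu-\frac{a\sin\psi}{2|U|},$$

and $U$ leaves the origin in the direction $\psi=0$. Suppose first that

$$a^2>\kappa^2+4\nu^2.\tag{11}$$

Since $|U|\le1$, the angle cannot leave the range $|\psi|\le\arcsin(2|\nu|/a)$. In this range $a\cos\psi\ge\sqrt{a^2-4\nu^2}>\kappa$. So $|U|$ rises to 1 and stays there, and Theorem 2(b) applies for every $\tau_2$, with

$$\frac{2}{a-\kappa}\le\tau_1\le\frac{2}{\sqrt{a^2-4\nu^2}-\kappa}.\tag{12}$$

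If (11) is strictly reversed, there is an equilibrium $U_*$ with $|U_*|=\sqrt{a^2-\kappa^2}/(2|\nu|)<1$. By convexity $|U-U_*|$ is nonincreasing, and it decreases strictly off the ray through $U_*$. On that ray only $U_*$ is an equilibrium, so $U\to U_*$ by LaSalle's principle. Output is then confined to an onset transient, and is absent if $|U_*|<\frac12$. Thus (11) is the exact window of sustained waves in the limit, and it does not involve $\sigma$.

Next we consider the response time. Choose $\kappa=a/2$. At resonance, (12) and Theorem 2(a) give

$$T=\frac{4+o(1)}{a\varepsilon},\qquad\ln\gamma=\frac{(1-6\alpha)\,a}{\varepsilon\sigma^2},\qquad\text{so that}\qquad T=(1+o(1))\,T_0.\tag{13}$$

This attains the bound of Theorem 1(a), for every phase and every $\sigma>0$. The window (11) has half-width $(\sqrt3+o(1))/T_0$ in frequency.

For comparison, take a linear resonator with weak damping $\mu$ and amplitude threshold $h$, as in resonate-and-fire models [15]. Its Gaussian response to noise limits $\ln\gamma$ to $2\mu h^2/\sigma^2$, to leading order. The tone reaches the threshold when $h=a(1-e^{-\mu T})/(2\mu)$. Hence

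$$\frac{T}{T_0}\ge\frac{\mu T}{2(1-e^{-\mu T})^2}>1.22$$

asymptotically, however $\mu$ is tuned. The corresponding loss of exponentially weighted averages is known in statistics [16].

Finally we turn to composite signals. A tone of amplitude $a'$ detuned by at least $\Delta$, switched on and off at any times, satisfies $\varepsilon|\int_Iv\,e^{-it}dt|\le\varepsilon a'(1+1/\Delta)$. By (13) this tends to zero if $\Delta T_0\to\infty$. For $\alpha$ decreasing slowly enough, any fixed number of such tones is therefore a background. They neither lower the reliability nor delay the response, to leading order. By Theorem 1(b), no device achieves this under a weaker condition on $\Delta$.

As in [3], a tuned set covers unknown frequencies. Rescaling time tunes a chain to any frequency and leaves the formula for $T_0$ unchanged. As with sets of cumulative-sum charts [17], varying $\kappa$ covers unknown amplitudes. Over compact positive ranges of both, take grids of spacing $(\ln\gamma)^{-3/2}$ in frequency and $(\ln\gamma)^{-1/2}$ in amplitude. This needs $M=O((\ln\gamma)^2)$ chains. Building each for a reliability of order $M\gamma$ gives the whole set reliability $\gamma$, and does not change (13).

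Now apply a sum of finitely many tones in these ranges, separated by at least $\Delta\gg1/T_0$. Each is reported by its nearest chain after its own minimal delay. Chains farther than $\Delta$ from all the tones stay silent with the full reliability.

The converter thus has the following features: 1) Its false-alarm rate is exponentially small, with an explicit exponent. 2) Its response time is optimal among all causal devices, to leading order. 3) Its window has the explicit edges (11). 4) Its response to a modulated signal is given by eq. (4), with no preassigned data window. 5) It rejects interfering tones at the finest resolution compatible with its speed. 6) It blocks short events, up to a duration proportional to $N$, and resets itself.

These results are asymptotic and concern designed kinetics with widely separated scales. They do not describe the calcium model of [3] at its published parameters. In our chain the first unit selects the frequency, while the others relay its pulses and block short events. Chaos is compatible with the optimum: by Theorem 2(d), the hyperchaotic attractor reported in [3] can serve as the resting state, with the same number of positive Lyapunov exponents. By Theorem 1, no chaotic resting state can improve on the delay (13) to leading order.
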